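\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Chaotic motions in the restricted four body problem\\ via a single barrier curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kepley and Mireles James showed, by a large validated computation, that the planar circular restricted four body problem with masses $0.5$, $0.3$, $0.2$ has a saddle-focus with a transverse homoclinic orbit. We give a proof in which no orbit and no invariant manifold is computed. We exhibit one plane curve which bends to the right more sharply than the orbits tangent to it. Minimizing the action on one side of this curve produces a homoclinic orbit, and analyticity then produces transverse ones. The numerical input is the location of the equilibrium and a list of $37$ circular arcs, each of which can be checked on a pocket calculator.
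\end{abstract}

\section{Introduction}

Homoclinic orbits have been the standard route to chaos in celestial mechanics since Poincar\'e. When a problem has no small parameter they are usually found by following invariant manifolds numerically, with rigorous error control. This paper takes a variational route for the planar circular restricted four body problem (CRFBP). The link with chaos is the following result.

\begin{theorem}[Devaney \cite{De}]\label{thm:devaney}
Let $\gamma$ be a homoclinic orbit to a saddle-focus of a Hamiltonian system with two degrees of freedom, along which the stable and unstable manifolds are transverse in the energy level. Then, for each $N$, every local section to $\gamma$ contains a compact hyperbolic invariant set on which the return map is conjugate to the full shift on $N$ symbols.
\end{theorem}

\noindent We give a new proof of the main theorem of \cite{KM}.

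\begin{theorem}[Kepley and Mireles James]\label{thm:main}
The CRFBP with $m_1=0.5$, $m_2=0.3$, $m_3=0.2$ has a saddle-focus equilibrium with a collision-free homoclinic orbit which is transverse in the energy level. Thus Theorem \ref{thm:devaney} applies.
\end{theorem}

The proof in \cite{KM}, the only earlier one known to us, encloses the invariant manifolds in about $13{,}000$ Taylor charts, with truncation bounds from a companion paper. It then validates an intersection of two charts by a Newton--Kantorovich argument. Two features of the present proof replace this machinery.

\begin{itemize}
\item \textbf{An inequality along one curve.} The curve need not be close to the homoclinic orbit. The inequality is pointwise, so no errors are propagated by the flow.
\item \textbf{Transversality without estimates.} Minimality forces the invariant manifolds to cross. One further passage near the saddle-focus turns a crossing into transverse intersections.
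\end{itemize}

Beyond textbook material we quote two general results: Moser's normal form and the regularity of perimeter minimizers. Both are stated where they are used. Our saddle-focus is the one opposite the lightest primary, while the computation in \cite{KM} uses the one opposite the heaviest.

\subsection{The equations of motion for the CRFBP}

Identify the rotating plane with $\mathbb C$, with Euclidean inner product $\ip{\cdot}{\cdot}$. After a rigid motion, the primaries and their barycenter are
\[
q_1=-\tfrac12,\qquad q_2=\tfrac12,\qquad q_3=\tfrac{\sqrt3}{2}i,\qquad c=-\tfrac1{10}+\tfrac{\sqrt3}{10}i .
\]
Put $r_j=|q-q_j|$ and $q-c=re^{i\theta}$. The massless particle obeys
\begin{equation}\label{eq:motion}
\ddot q+2i\dot q=\nabla\Omega(q),\qquad \Omega=\tfrac12r^2+U,\qquad U=\sum m_j/r_j .
\end{equation}
This system is Hamiltonian, with energy $\frac12|\dot q|^2-\Omega$ and Liouville form $\ip{\dot q+iq}{dq}$. We have $|q_j-c|\le0.7$ and $\sum m_jr_j^2=r^2+0.31$. Hence
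\[
2\Omega=W+2.69,\qquad W=\sum m_jf(r_j),\qquad f(x)=x^2+\frac2x-3=(x-1)^2\Big(1+\frac2x\Big).
\]

The equilibria of the CRFBP were studied by Sim\'o \cite{Si}, and its homoclinic orbits are explored numerically in \cite{KM2,HM}. The general ideas used below are older. Trapping an orbit between curves which satisfy a curvature inequality goes back to Whittaker \cite{Wh} and Birkhoff \cite{Bi}. Minimizing a magnetic action over regions, when it is unbounded below on curves, is due to Taimanov \cite{Ta}; see also \cite{CMP,ABM}. Bolotin \cite{Bo} used the Jacobi metric to find homoclinic orbits. Buffoni and S\'er\'e \cite{BS} obtained chaos near a saddle-focus variationally. Churchill and Rod \cite{CR} derived transverse homoclinic orbits from topological crossings in analytic systems. What we add is a barrier theorem adapted to the saddle-focus of the CRFBP, and an explicit barrier.

\subsection{The proof of Theorem \ref{thm:main}}

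Say that $W^u$ and $W^s$ \emph{cross} along a homoclinic orbit if, in a local section of the energy level, their branches through the orbit have an isolated intersection at which one changes sides of the other. It suffices to find a crossing.

\begin{lemma}\label{lem:cross}
Suppose that the invariant manifolds of a saddle-focus of a real analytic Hamiltonian system with two degrees of freedom cross along a homoclinic orbit $\gamma$. Then there are transverse homoclinic orbits which follow $\gamma$ twice.
\end{lemma}

\begin{proof}
Moser's theorem \cite{Mo,Ru} gives real analytic coordinates $(\xi,\eta)\in\mathbb C^2$ near the equilibrium in which the symplectic form is $\operatorname{Re}(d\xi\wedge d\eta)$ and the Hamiltonian is a real analytic function of $\zeta=\xi\eta$. Thus
\[
\dot\xi=\lambda(\zeta)\xi,\qquad\dot\eta=-\lambda(\zeta)\eta,\qquad\lambda(0)=\alpha+i\beta,\quad\alpha>0,\quad\beta\ne0 .
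\]
On the energy level of the equilibrium, $\zeta$ lies on a regular analytic arc $\zeta(J)$ with $\zeta(0)=0$. Use coordinates $(J,\arg\eta)$ on the entry section $|\eta|=\epsilon$ and $(J,\arg\xi)$ on the exit section $|\xi|=\epsilon$. The local stable and unstable manifolds meet them, respectively, in $J=0$. For $J\neq0$ the passage from entry to exit preserves $J$ and satisfies
\[
\arg\eta_{\rm in}+\arg\xi_{\rm out}=\tau(J):=\arg\zeta+\frac{\operatorname{Im}\lambda}{\operatorname{Re}\lambda}\log\frac{\epsilon^2}{|\zeta|},
\qquad \lim_{J\to0}J\tau'(J)=-\frac\beta\alpha .
\]

Follow $W^s$ backward along $\gamma$ to the exit section. It gives an analytic arc not contained in $J=0$, so it has a half-branch on one side, say $J>0$. Follow $W^u$ forward to the entry section. It crosses $J=0$, so it too has a half-branch in $J>0$. These half-branches are graphs $\arg\xi=g_s(J)$ and $\arg\eta=g_u(J)$ of functions analytic in a root of $J$. Therefore $Jg_s'$ and $Jg_u'$ tend to $0$.

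It follows that $\tau-g_u-g_s$ is unbounded and has nonzero derivative as $J\downarrow0$. Each small $J$ at which it lies in $2\pi\mathbb Z$ gives a transverse intersection.
\end{proof}

In Section \ref{sec:apos} we locate the saddle-focus and prove that a barrier curve forces a crossing (Theorem \ref{thm:barrier}). Section \ref{sec:arcs} reduces the barrier inequality on a circular arc to three evaluations. In Section \ref{sec:results} we construct a barrier, which completes the proof. Two elementary estimates are left to the appendices.

\section{An a-posteriori existence theorem}\label{sec:apos}

\subsection{The saddle-focus}

\begin{prop}\label{prop:P}
The function $\Omega$ has a unique global minimum point $P$. It lies within $2\cdot10^{-4}$ of $p=0.0483-0.7305i$, and $|W(P)-0.19253|<10^{-6}$. The equilibrium $(P,0)$ is a saddle-focus.
\end{prop}

\begin{proof}
Write $\mu_j=m_j/r_j^3$. Evaluation at $p$ gives $W=0.1925296$, $|\nabla\Omega|<1.3\cdot10^{-4}$, and
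\[
(r_j)=(0.91338,\ 0.85887,\ 1.59726),\qquad(\mu_j)=(0.65617,\ 0.47352,\ 0.04908).
\]
In the orthonormal frame $(\sigma,i\sigma)$, where $\sigma=(40+9i)/41$, the Hessian of $\Omega$ at $p$ has diagonal entries $0.8533$ and $2.3255$. Its off-diagonal entry has modulus below $0.0014$.

On the disk $|q-p|\le2\cdot10^{-4}$ we have $\|D^3\Omega\|\le6\sum m_j/r_j^4<8$. So the Hessian exceeds $0.85$ there, $\nabla\Omega$ points outward on the boundary, and the disk contains a local minimum $P$ with the stated value. Appendix \ref{app:global} shows that it is the unique global minimum.

The characteristic polynomial of the linearization is
$\lambda^4+(4-\operatorname{tr}D^2\Omega)\lambda^2+\det D^2\Omega$. Its last two coefficients are within $0.01$ of $0.82$ and $1.98$. Hence $\lambda^2$ is not real.
\end{proof}

From now on we work at the energy of $P$. Orbits have speed $v(q)$, where
\[
v^2=W-W(P)=r^2+2U-C,\qquad C=2.88253\pm10^{-6},
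\]
and $v>0$ away from $P$. For an oriented curve, let $n$ be the left unit normal and $\kappa$ the curvature, counted \emph{positive for right turns}. Define
\[
\K=\kappa v^2+\partial_n\Omega-2v=v\,(\kappa v+\partial_nv-2).
\]
If the curve is traversed with speed $v$, then
\begin{equation}\label{eq:defect}
\ddot q+2i\dot q-\nabla\Omega=-\K n .
\end{equation}
Thus orbits are the curves with $\K=0$, and $\K>0$ means that a curve turns right more sharply than the tangent orbit.

Write $q-P=\rho e^{-i\phi}=(\xi+i\eta)\sigma$ with $\xi,\eta$ real, so that $\phi$ increases clockwise. Put $N=\xi^2+2\eta^2$ and $N_0=0.12^2$.

\begin{lemma}\label{lem:local}
In the region $0<N\le N_0$, the function $N$ has no local maximum along an orbit. For all sufficiently small $\delta>0$, every clockwise spiral $N=\mathrm{const}\cdot e^{\pm\delta\phi}$ has $\K>0$ in this region.
\end{lemma}

\begin{proof}
Expand $U=\sum_k\rho^k\sum_jm_jr_j^{-k-1}P_k(\cos(\phi-\phi_j))$ in Legendre polynomials, where $q_j-P=r_je^{-i\phi_j}$. Here $r_j>0.858$ and
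\[
\Big|\sum m_jr_j^{-4}e^{3i\phi_j}\Big|<0.305,\qquad\Big|\sum m_jr_j^{-4}e^{i\phi_j}\Big|<1.09,\qquad\sum m_jr_j^{-5}<1.45 .
\]
Since $P_3(\cos x)=(5\cos3x+3\cos x)/8$, the cubic term has modulus at most $0.6\rho^3$. For a real trigonometric polynomial $T$ of degree $k$, the Bernstein--Szeg\H{o} inequality $T'^2+k^2T^2\le k^2\max T^2$ gives $|\nabla(\rho^kT)|\le k\rho^{k-1}\max|T|$. So for $\rho\le0.12$,
\[
|\nabla\Omega(q)-D^2\Omega(P)(q-P)|\le1.8\rho^2+1.45\rho^3\sum_{k\ge4}k\,(0.14)^{k-4}\le2.65\rho^2 .
\]

Consider a clockwise level ellipse of $N$. Its left normal has direction $\nu=(\xi,2\eta)$, and its radius of curvature is $R=|\nu|^3/(2N)$. We have $|\nu|^4\le N(\xi^2+8\eta^2)$ and $|\nu|\rho^2\le N^{3/2}$. Therefore
\[
|\nu|(\partial_n\Omega-R)\ge0.84\xi^2+4.64\eta^2-\tfrac12(\xi^2+8\eta^2)-2.65N^{3/2}\ge0.002N .
\]
So $\K=\partial_n\Omega-R+(R-v)^2/R>0$. An orbit tangent to the ellipse, in either direction, has
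$\ddot N=|\nabla N|(\kappa v^2+\partial_n\Omega\mp2v)>0$. This proves the first claim.

The margin in $\partial_n\Omega>R$ is at least a fixed multiple of $\rho$. As $\delta\to0$, the quantities $n$ and $R/\rho$ for the spirals converge uniformly to those for the ellipses. This proves the second claim.
\end{proof}

The local unstable and stable manifolds are analytic graphs $\dot q=w^u(q)$ and $\dot q=w^s(q)$. Indeed, the quadratic part of the energy vanishes on their tangent planes but is positive on nonzero vectors $(0,\dot q)$. Each field $w^{u,s}$ has a focus at $P$, and has curl $-2$ because its graph is Lagrangian. So both foci turn clockwise. We have $\phi\to-\infty$ on unstable tails and $\phi\to+\infty$ on stable tails, with $\rho=O(e^{-\delta_1|\phi|})$ for some $\delta_1>0$.

Fix $\delta<\delta_1$ as in Lemma \ref{lem:local}. A \emph{barrier} is a continuous curve $\rho=\rho_+(\phi)>0$, $\phi\in\mathbb R$, oriented by increasing $\phi$ and avoiding the primaries, such that:
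\begin{itemize}
\item it has finitely many smooth pieces, with $\K>0$ on each piece including its endpoints;
\item its corners turn right;
\item at each of its two ends, $N=\mathrm{const}\cdot e^{-\delta|\phi|}$.
\end{itemize}
A barrier may intersect itself in the plane. It is embedded in the universal cover $\Sigma=\{(\phi,\rho):\rho>0\}$ of $\mathbb C\setminus\{P\}$.

\subsection{A barrier forces a crossing}

We use the standard compactness, semicontinuity and Gauss--Green theorems for sets of finite perimeter \cite{Ma}. We also use the following regularity theorem \cite[\S3]{Mor}; see also \cite[Theorem 2.2]{ZZ}.

\begin{quote}
Let $b$ be a smooth function on a smooth Riemannian surface. If a set $E$ minimizes $\operatorname{Per}(E)-\int_Eb$ under compactly supported changes in an open set $V$, then, after modification on a null set, $\partial E\cap V$ is a smooth embedded curve which locally separates $E$ from its complement.
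\end{quote}

\begin{theorem}\label{thm:barrier}
If a barrier exists, then the stable and unstable manifolds of $(P,0)$ cross along a collision-free homoclinic orbit.
\end{theorem}

\begin{proof}
We first treat the case in which the barrier meets the ray from $P$ through $q_1$ beyond $q_1$. \emph{This condition is henceforth included in the definition of a barrier}; it is verified for our curve in Section \ref{sec:close}.

The quantity $\K$ is affine and decreasing in $\rho_+''$. So we may round the corners and assume that $\rho_+$ is smooth. The region $D=\{\rho<\rho_+\}\subset\Sigma$ has finite area. It contains a lift of the segment from $P$ to $q_1$.

Let $S\to\Sigma$ be the double cover defined by $\sqrt{(q-q_1)(q-q_2)(q-q_3)}$. This is the Levi-Civita regularization. In the coordinate $z=\sqrt{q-q_j}$ one has $v^2|dq/dz|^2=8m_j+|z|^2\cdot(\text{smooth})$. So $v^2|dq|^2$ lifts to a smooth Riemannian metric on $S$. For $E\subset S$, let $L(E)$ be its perimeter in this metric and $|E|$ its lifted Euclidean area. Put
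\[
F(E)=L(E)-2|E| .
\]
Orient boundaries with $E$ on the right. The first variation of $F$ under outward displacement then has density $\K/v$.

\emph{Step 1: an inner obstacle.} Consider the segment from $P$ to $q_1$. Identity \eqref{eq:bregman} of Appendix \ref{app:global} gives $v^2\ge1.7\rho^2$ on it. Only $q_2$ and $q_3$ contribute to the derivative of $\partial_n\Omega$ along it, and $r_2\ge0.79$, $r_3\ge1$ there. So
\[
|\partial_n\Omega|\le\tfrac32(0.3/0.79^3+0.2)\rho<1.3\rho<v .
\]
Hence $\K<0$ on the open segment, in both directions.

In the coordinate $z=x+iy$ defined by $q=q_1+(P-q_1)z^2$, the segment lifts to $-1<x<1$, $y=0$. Let
\[
h(x)=(1-x^2)(1+Mx^2),\qquad O_\epsilon=\{|x|<1,\ |y|\le\epsilon h(x)\}.
\]
We claim that $\K<0$ on $\partial O_\epsilon$ for a large fixed $M$ and all small $\epsilon>0$. Put $\tilde v=v|dq/dz|$. With curvature and normal taken in the $z$-plane,
\[
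|dq/dz|^2\K/v=\tilde\kappa\tilde v+\partial_{\tilde n}\tilde v-2|dq/dz|^2 .
\]
On the curve $y=\epsilon h(x)$ this is a smooth function of $(\epsilon,x)$. For $\epsilon=0$ it is negative except at $x=0$, where it vanishes. Its $\epsilon$-derivative at $(0,0)$ is $\tilde v_{yy}-2(M-1)\tilde v$, which is negative for large $M$. This proves the claim away from $x=\pm1$. Near $x=\pm1$ the curvature is bounded, $v\to0$, and $|\nabla v|^2\le2.33+o(1)$, so $\K<0$ there as well. The lower boundary follows by symmetry.

\emph{Step 2: minimization.} Shrinking the barrier toward $P$ by any factor close enough to $1$ preserves $\K>0$, by Lemma \ref{lem:local} on the ends and by continuity elsewhere. The shrunken curves foliate a collar $D\setminus D'$. We use the same letters for the preimages of $D$ and $D'$ in $S$. Fix a small $\epsilon$ with $O_\epsilon\subset D'$.

Minimize $F$ among sets with $O_{\epsilon/2}\subset E\subset D$. Since $|D|<\infty$, minimizers exist and form a compact family in $L^1$.

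On the collar let $X=vn$, where $n$ is the normal to the leaves. Then $|X|=v$ and $\operatorname{div}X=2+\K/v>2$. If $Z=E\setminus D'$ had positive area, the divergence theorem would give
\[
2|Z|<\int_Z\operatorname{div}X\le L(E)-L(E\cap D'),
\]
contrary to minimality. The ends of the collar contribute nothing, since they can be cut off by arcs whose lengths tend to zero. Likewise Step 1 foliates $O_\epsilon\setminus O_{\epsilon/2}$ by curves with $\K<0$. If $Z=O_\epsilon\setminus E$ had positive area, we would get $L(E\cup O_\epsilon)-L(E)<2|Z|$.

So every minimizer satisfies $O_\epsilon\subset E\subset D'$. Its boundary touches neither constraint. It is therefore a smooth properly embedded curve, with $\K=0$ away from the branch points.

\emph{Step 3: a homoclinic orbit.} Since $F(E\cup E')+F(E\cap E')\le F(E)+F(E')$, the union of two minimizers is a minimizer. Let $E$ be a minimizer of largest area. It contains all the others, so it is invariant under the deck involution. Its boundary cannot pass through a branch point, for there $z\mapsto-z$ would exchange the two sides. Thus $E$ descends to $\Sigma$, where we work from now on, and $\partial E$ consists of collision-free orbits.

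The sets $\overline D\cap\{\rho\ge\mathrm{const}>0\}$ are compact. So each component of $\partial E$ is either closed or tends to $P$ at both ends. In either case $N$ attains a maximum on it. By Lemma \ref{lem:local} the component meets the compact set $\overline D\cap\{N\ge N_0\}$. Hence there are finitely many components.

The components are not all closed. Indeed, a closed curve bounds a compact disk in $\Sigma$, and this disk can contain neither the inner obstacle nor the barrier, whereas $\partial E$ separates these two. Let $\gamma$ be a component which is not closed. Traversed with speed $v$, it is a homoclinic orbit.

\emph{Step 4: crossing.} Along $\gamma$, the tangent plane of $W^u$ is spanned by the flow direction and one further solution of the variational equation. The normal displacement of the latter is a nontrivial solution of Jacobi's scalar second order linear equation, so it has isolated zeros. Choose a point $q_*$ on the stable tail where it is nonzero. Near $q_*$, this branch of $W^u$ is an analytic graph $\dot q=w(q)$.

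For small $s$ put $q_s=q_*+sn$. Let $\gamma_s$ be the past orbit of $(q_s,w(q_s))$ followed by the future orbit of $(q_s,w^s(q_s))$. On compact pieces $\gamma_s$ is piecewise $C^1$-close to $\gamma$. Its tails are integral curves of $w^u$ and $w^s$, so they miss the finitely many other tails of $\partial E$. They stay in $D$ because $\delta<\delta_1$. They miss the inner obstacle because $\phi$ is bounded on it. Replacing $\gamma$ by $\gamma_s$ therefore gives an admissible set $E_s$.

By Green's theorem, $F(E_s)-F(E)=a(s)-a(0)$, where
\[
a(s)=\int_{\gamma_s}\ip{\dot q+iq}{dq}.
\]
The Liouville form is exact on $W^u$ and on $W^s$. So $a$ is analytic and
\[
a'(s)=\ip{w(q_s)-w^s(q_s)}{n}.
\]
The function $a$ has a minimum at $0$. It is not constant, since otherwise $E_s$ with $s>0$ would be a minimizer not contained in $E$. Hence $a'$ has an isolated zero at $0$ and changes sign there. As $(s,\ip{\dot q}{n})$ are coordinates on a section of the energy level, $W^u$ and $W^s$ cross.
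\end{proof}

\section{Verifying the inequality on a circular arc}\label{sec:arcs}

Consider an arc, shorter than a semicircle, with center $a$ and signed curvature $\kappa$. It lies in the triangle $T$ whose vertices are its endpoints and the intersection of its end tangents. Choose one endpoint $q_*$ as \emph{base}. Evaluate $v$, $n$, $r_j$ and $n_j=\ip{n}{q_*-q_j}$ at $q_*$, and put
\[
b_j=m_j\Big[\Big(\frac{3\kappa}2-\frac1v\Big)\Big(r_j^2-\frac1{r_j}\Big)+\frac{3n_j}{2r_j^3}\Big],\qquad
d_j=\frac{m_j}{r_j}\max\Big\{0,\ \frac2v-\frac{7\kappa}2+\frac{4n_j}{r_j^2}\Big\}.
\]
With $\Delta_j(q)=2\ip{q-q_*}{a-q_j}/r_j^2$ and $g_k(\Delta)=(1+\Delta)^{-k/2}-1+k\Delta/2$, define
\[
A(q)=\K(q_*)+\sum_j\big[b_j\Delta_j(q)-d_j\,g_1(\Delta_j(q))\big].
\]

\begin{lemma}\label{lem:arc}
Suppose that $p_j:=\kappa r_j^2/2-n_j\ge0$ for each $j$. If $|\Delta_j|<1$ and $A>0$ at the three vertices of $T$, then $\K>0$ on the whole arc.
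\end{lemma}

\begin{proof}
On the circle, $s_j:=|q-q_j|^2=r_j^2(1+\Delta_j)$ and $\ip{n(q)}{q-q_j}=\kappa s_j/2-p_j$. We use $\nabla\Omega=\sum m_j(1-s_j^{-3/2})(q-q_j)$ and $2v(q)\le v+v(q)^2/v$. They give
\[
\K(q)\ge\mathrm{const}+\sum m_j\Big[\Big(\frac{3\kappa}2-\frac1v\Big)s_j+\Big(\frac{3\kappa}2-\frac2v\Big)s_j^{-1/2}+p_js_j^{-3/2}\Big],
\]
with equality at $q_*$. The right side equals
\[
\K(q_*)+\sum b_j\Delta_j+\sum\frac{m_j}{r_j}\Big[\Big(\frac{3\kappa}2-\frac2v\Big)g_1(\Delta_j)+\frac{p_j}{r_j^2}\,g_3(\Delta_j)\Big].
\]
For $z=\sqrt{1+\Delta}\le3/2$ we have $g_1\ge0$ and
\[
g_3-4g_1=\frac{(z-1)^2(2+4z-2z^2-z^3)}{2z^3}\ge0 .
\]
Thus $\K\ge A$ on the arc. Since $g_1$ is convex and $\Delta_j$ is affine, $A$ is concave on $T$. Its minimum is therefore attained at a vertex.
\end{proof}

\section{Results}\label{sec:results}

The reflection $q\mapsto-\bar q$ carries our problem, called case I, to the problem with $m_1$ and $m_2$ exchanged, called case II. In case II the objects $c$, $P$, $N$ are the mirror images of those in case I. Reflecting a curve and reversing its orientation preserves $\K$ and right turns.

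In each case we construct a curve which runs outward from $P$. The barrier will be the first curve followed by the reversed mirror image of the second. Besides $\K>0$, we must check that $\phi$ increases, that is, $\ip{n}{q-P}>0$.

\subsection{Leaving the equilibrium}

Table \ref{tab} defines a $C^1$ chain of circular arcs in each case. The exact data are the starting point $z_0$, the headings $\psi_k$ and the signed radii $R_k$. Arc $k$ has curvature $1/R_k$ and runs from $z_{k-1}$ to
\[
z_k=z_{k-1}+iR_k\big(e^{i\psi_k}-e^{i\psi_{k-1}}\big).
\]

\begin{table}[p]
\centering\small
\begin{tabular}{rrr|rr|c|rrr}
$k$&$\psi_k$ (deg)&$R_k$&$\operatorname{Re}z_k$&$\operatorname{Im}z_k$&base&\multicolumn{3}{c}{$1000A\ge$}\\
\hline
\multicolumn{9}{c}{Case I: $(m_1,m_2,m_3)=(0.5,0.3,0.2)$}\\
\hline
0&202&&$0.094$&$-0.804$&&&&\\
1&175&0.205&$-0.00066$&$-0.81815$&$z_1$&2&20&3\\
2&148&0.13&$-0.05822$&$-0.79889$&$z_2$&3&30&24\\
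3&124&0.095&$-0.08664$&$-0.77145$&$z_3$&18&23&6\\
4&109&0.095&$-0.09770$&$-0.74925$&$z_3$&18&14&3\\
5&88&0.107&$-0.10347$&$-0.71068$&$z_4$&3&14&8\\
6&72&0.145&$-0.09646$&$-0.67094$&$z_5$&2&34&49\\
7&59&0.228&$-0.07505$&$-0.62396$&$z_6$&2&41&60\\
8&48&0.375&$-0.03229$&$-0.56618$&$z_7$&3&38&44\\
9&37&0.5&$0.03837$&$-0.50143$&$z_8$&16&35&4\\
10&27&0.47&$0.10785$&$-0.45801$&$z_9$&50&56&8\\
11&18&0.53&$0.18469$&$-0.42619$&$z_{10}$&35&54&19\\
12&10&0.75&$0.28621$&$-0.40087$&$z_{11}$&8&83&79\\
13&3&1.9&$0.51671$&$-0.37461$&$z_{12}$&8&291&148\\
14&$-8$&1&$0.70821$&$-0.38297$&$z_{14}$&35&566&567\\
15&$-18$&0.52&$0.79653$&$-0.40336$&$z_{15}$&6&200&307\\
16&$-32$&0.39&$0.88269$&$-0.44354$&$z_{16}$&21&74&83\\
\hline
\multicolumn{9}{c}{Case II: $(m_1,m_2,m_3)=(0.3,0.5,0.2)$}\\
\hline
0&180&&$-0.028$&$-0.817$&&&&\\
1&155&0.21&$-0.11675$&$-0.79732$&$z_1$&2&17&3\\
2&140&0.165&$-0.15308$&$-0.77418$&$z_2$&1&15&18\\
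3&122&0.13&$-0.17976$&$-0.74348$&$z_3$&1&13&10\\
4&107&0.113&$-0.19199$&$-0.71664$&$z_4$&12&12&1\\
5&92&0.113&$-0.19686$&$-0.68755$&$z_4$&12&11&1\\
6&72&0.128&$-0.19068$&$-0.64353$&$z_5$&2&17&10\\
7&60&0.172&$-0.17605$&$-0.61068$&$z_6$&2&26&37\\
8&50&0.23&$-0.15306$&$-0.57784$&$z_7$&1&27&39\\
9&40&0.3&$-0.11608$&$-0.54086$&$z_8$&2&29&33\\
10&28&0.38&$-0.05022$&$-0.49644$&$z_9$&2&28&5\\
11&18&0.46&$0.02359$&$-0.46511$&$z_{10}$&4&27&2\\
12&10&0.58&$0.10210$&$-0.44553$&$z_{11}$&7&57&60\\
13&4&0.92&$0.19769$&$-0.43379$&$z_{12}$&6&105&145\\
14&2&2.9&$0.29877$&$-0.42850$&$z_{13}$&2&129&196\\
15&3&$-4.7$&$0.38072$&$-0.42492$&$z_{14}$&3&100&154\\
16&10&$-2$&$0.62335$&$-0.39727$&$z_{15}$&3&222&1\\
17&11&$-5.5$&$0.71773$&$-0.37978$&$z_{17}$&4&207&304\\
18&8&1.92&$0.81687$&$-0.36319$&$z_{18}$&7&295&456\\
19&2&0.76&$0.89612$&$-0.35626$&$z_{19}$&18&258&420\\
20&$-7$&0.475&$0.97059$&$-0.35951$&$z_{20}$&9&195&327\\
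21&$-30$&0.335&$1.09726$&$-0.40189$&$z_{21}$&38&50&23\\
\hline
\end{tabular}
\caption{The two chains of arcs. The last three columns bound $1000A$ from below at the base, at the intersection of the end tangents, and at the other endpoint. They were obtained by direct six-decimal arithmetic, without software, and rounded down.}\label{tab}
\end{table}

In every row $p_j>0$ and $|\Delta_j|<0.6$, and the table shows that $A>0$ at the three vertices. So $\K>0$ on both chains by Lemma \ref{lem:arc}.

For example, the tightest row is arc 16 of case II. At its base, $v=0.85476$, $\K=0.00324$, and
\[
(n_j)=-(0.47043,\,0.41809,\,1.30910),\quad(b_j)=-(0.18815,\,1.65953,\,0.57136),\quad(d_j)=(0.6510,\,0,\,0.1782).
\]
At the other endpoint $(\Delta_j)=(0.48472,-0.11162,0.09550)$. Hence $A=0.00324+0.03947-0.04161=0.0011$.

Let $\psi$ be the heading and $\chi=\arg(q-P)-\psi$. At every $z_k$ we have $10^\circ<\chi<110^\circ$. The arclength derivative of $\chi$ is $\kappa-\rho^{-1}\sin\chi$, so on a given arc $\chi$ can cross multiples of $180^\circ$ in only one direction. Hence $0<\chi<180^\circ$ throughout, and $\phi$ increases.

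In both cases $N(z_0)<N_0$. The clockwise level ellipse through $z_0$ has heading between $\psi_0+0.3^\circ$ and $\psi_0+1.2^\circ$ there. We precede the chain by the spiral $N=\mathrm{const}\cdot e^{\delta\phi}$ which ends at $z_0$. It has $\K>0$ by Lemma \ref{lem:local}, and the corner at $z_0$ turns right.

\subsection{Going around the primaries}

The rest of the construction is the same in both cases. Traverse curves with speed $v$, and put $w=-r\dot\theta$ and $G=r^2-rw$. Thus $G$ is the angular momentum in the inertial frame. From $\dot r^2+w^2=v^2$ and \eqref{eq:defect},
\begin{equation}\label{eq:polar}
\dot r^2=2U-C+2G-\frac{G^2}{r^2},\qquad
\dot G=U_\theta-\K\frac{r\dot r}{v},\qquad
\ddot r=\frac{G^2}{r^3}+U_r-\K\frac wv .
\end{equation}
Let $G_0=1.32$. Jensen's inequality gives $U\ge(r^2+0.31)^{-1/2}$. So
\begin{equation}\label{eq:Phi}
v^2-\Big(r-\frac{G_0}r\Big)^2\ge\Phi(r):=\frac2{\sqrt{r^2+0.31}}-C+2G_0-\frac{G_0^2}{r^2}.
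\end{equation}
The function $\Phi$ is concave both in $1/r$ and in $1/r^2$. Also $\Phi(\sqrt{G_0})>0.003$, $\Phi(2)>0.285$ and $\Phi(1/0.31)>0$.

\subsubsection*{Constant angular momentum, up to $r=2$}

At the ends of the two chains,
\[
(r^2,\theta,G)\approx(1.3460,\,-32.11^\circ,\,1.3475)\qquad\text{and}\qquad(1.3253,\,-29.97^\circ,\,1.3249).
\]
Turn right until $G=G_0$. Then continue with $G\equiv G_0$ and $\dot r>0$ until $r=2$. This is possible because concavity gives $\dot r^2\ge\Phi>0.42(1-G_0/r^2)$. The same bound shows that $\theta$ decreases by at most
\[
\Lambda(r)=\frac1{\sqrt{0.42}}\int_{\sqrt{G_0}}^r\sqrt{1-G_0/x^2}\,dx,\qquad\Lambda(2)<47.4^\circ .
\]
Since $\Lambda$ is convex, $r\cos(32.2^\circ+\Lambda(r))$ is log-concave. It exceeds $1/3$ at both ends of $[\sqrt{G_0},2]$. So this piece lies in the region
\begin{equation}\label{eq:sector}
\sqrt{G_0}\le r\le2,\qquad-80^\circ\le\theta\le-29^\circ,\qquad r\cos\theta\ge\tfrac13 .
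\end{equation}
Appendix \ref{app:torque} shows that $U_\theta>0$ there. Hence $\K>0$ by the second equation of \eqref{eq:polar}.

\subsubsection*{Prescribed radial motion, beyond $r=2$}

Put $u=1/r$. For $0.5\ge u\ge0.31$ continue the curve by
\[
\dot r=\sqrt{1.5u-0.465},\qquad w=\sqrt{v^2-\dot r^2},\qquad\text{so that}\quad\ddot r=-0.75u^2 .
\]
By concavity $\dot r^2<\Phi$. So \eqref{eq:Phi} shows that $w$ is well defined, that $G<G_0$, and that the corner at $r=2$ turns right.

The Legendre expansion of $U$ about $c$ has no dipole term, and $\sum m_j|q_j-c|^k\le0.31\,(0.7)^{k-2}$ for $k\ge2$. Therefore
\[
U\le u+\frac{0.31u^3}{1-0.7u}\le u+0.239u^2,\qquad-U_r\le u^2+\frac{0.31u^4(3-1.4u)}{(1-0.7u)^2}.
\]
The first bound gives
\[
w^2-(r-1.17u)^2\le0.5u-0.89u^2-0.077<0,
\]
so $G>1.17$. The second bound and \eqref{eq:polar} now give
\[
r^3\,\K\,\frac wv\ge1.17^2-\frac1{4u}-\frac{0.31u(3-1.4u)}{(1-0.7u)^2}.
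\]
The right side is concave in $u$ and exceeds $0.02$ at $u=0.31$ and at $u=0.5$. Thus $\K>0$.

The radial motion is a Kepler motion with semi-major axis $a=1/0.62$. It lasts for the time
\[
\sqrt{a^3/0.75}\,\big(\arccos0.24+\sqrt{1-0.24^2}\,\big)>5.4 .
\]
Also $\int u^2\,dt=\sqrt{0.285}/0.75<0.72$. Since $-\dot\theta=1-Gu^2$, the angle $\theta$ decreases by more than $4.4$ radians. It therefore ends below $-280^\circ$.

Finally, on both pieces,
\[
v\ip{n}{q-P}=w\big(r-\ip{P-c}{e^{i\theta}}\big)-\dot r\,\ip{P-c}{ie^{i\theta}}.
\]
Here $|P-c|<0.92$, and $\arg(P-c)$ is $-80.7^\circ$ in case I and $-99.3^\circ$ in case II. On the first piece $w\ge0$ and $\ip{P-c}{ie^{i\theta}}<0$, so the expression is positive. On the second it is at least $1.34\cdot1.08-0.54\cdot0.92>0$. So $\phi$ increases.

\subsection{Closing the barrier}\label{sec:close}

Let $\theta_{\rm I}(r)$ and $\theta_{\rm II}(r)$ describe the last pieces of the two curves. Their sum is at least $-160^\circ$ at $r=2$ and below $-560^\circ$ at $r=1/0.31$. So it equals $-540^\circ$ at some intermediate radius. There the first curve meets the mirror image of the second, whose polar angle is $180^\circ-\theta_{\rm II}$.

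Follow the first curve to this point, and return to $P$ along the reversed mirror image of the second. At the junction $w>0$ is unchanged and $\dot r$ changes from positive to negative. This is a right turn.

The part of the resulting curve in $r\ge2$ begins and ends below the horizontal line through $P$, and makes more than a full turn about $c$. So it meets every upward ray from $P$. In particular it meets the ray through $q_1$, beyond $q_1$.

The curve is therefore a barrier. Theorem \ref{thm:barrier} gives a crossing, and Lemma \ref{lem:cross} gives a collision-free transverse homoclinic orbit to the saddle-focus $(P,0)$. This proves Theorem \ref{thm:main}.\qed

\section{Conclusions}

Devaney's hypotheses for the CRFBP follow from one scalar inequality along one explicit curve. The argument does not locate the transverse orbits, and it does not give the transport time bounds which \cite{KM} obtains as a byproduct. It would be interesting to find the range of masses which admit a barrier. One could also ask about the other saddle-foci, whose energy levels contain zero velocity curves that an inner obstacle would have to enclose.

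\appendix

\section{The minimum is global}\label{app:global}

Let $P$ be the local minimum found in Proposition \ref{prop:P}. Write $\bar r_j$ and $\bar\mu_j$ for the values at $P$. Subtract from each $f(r_j)$ its tangent line in the variable $r_j^2$, and use $\nabla W(P)=0$. This gives the identity
\begin{equation}\label{eq:bregman}
W(q)-W(P)=\sum\bar\mu_j\Big(1+\frac{2\bar r_j}{r_j}\Big)(r_j-\bar r_j)^2-\Big(\sum\bar\mu_j-1\Big)|q-P|^2,
\end{equation}
in which $\sum\bar\mu_j-1<0.18$.

Let $q$ be a global minimum point, so that $W(q)<0.193$. The symmetries of the triangle permute the $r_j$, and $m_1>m_2>m_3$. Hence $f(r_1)\le f(r_2)\le f(r_3)$. It follows that $f(r_1)<0.193$ and $f(r_2)<0.386$, so
\[
(r_1,r_2)\in B=[0.76,1.28]\times[0.68,1.4].
\]
On $B$, the angle $\omega=\angle q_1qq_2$ satisfies $0<\cos\omega\le0.725$ by the law of cosines. In particular $1<\cot(\omega/2)<2.505$.

Suppose that $\operatorname{Im}q\ge0$. Then $r_3^2=r_1^2+r_2^2-2r_1r_2\cos(\omega-60^\circ)$. Since $4r_1r_2\sin^2(\omega/2)\le1$,
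\[
r_3^2-(r_1-r_2)^2=4r_1r_2\sin^2\frac{\omega-60^\circ}2\le\frac14\Big(\sqrt3-\cot\frac\omega2\Big)^2\le0.15 .
\]
For $x\le1.4$ we have $f(x)\ge2.4(x-1)^2$. So $0.5f(r_1)+0.3f(r_2)\ge0.45(r_1-r_2)^2$. The arithmetic-geometric mean inequality now gives
\[
W\ge0.65r_3^2+0.4/r_3-0.6675\ge3\sqrt[3]{0.026}-0.6675>0.22,
\]
a contradiction.

Thus $q$, like $P$, lies in the lower half-plane. There the map $(r_1,r_2)\mapsto q$ has derivative of norm $(1-\cos\omega)^{-1/2}$ on the convex set $B$. Hence
\[
(r_1-\bar r_1)^2+(r_2-\bar r_2)^2\ge0.275\,|q-P|^2 .
\]
The first two coefficients in \eqref{eq:bregman} exceed $1$ on $B$. So $W(q)-W(P)\ge0.09|q-P|^2$, and $q=P$.

\section{The sign of the torque}\label{app:torque}

We show that $U_\theta>0$ on the region \eqref{eq:sector}. Write $q-c=X-iY$ and $s_j=r_j^2$. On this region $X\ge1/3$, $Y\ge0.55$ and $0.55\le Y/X\le5.7$. We have
\[
U_\theta=\sum t_js_j^{-3/2},\qquad t_j=m_j\ip{i(q-c)}{q_j-c},\qquad\sum t_j=0 .
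\]
In both cases $t_2,t_3\ge0$ and $s_1\ge s_2$ on the region. Also $s_3\ge2s_2$, because the region lies in the disk $|q-(2q_2-q_3)|^2\le2$. The tangent line of the convex function $x^{3/2}$ at $x=1/s_1$ then gives
\[
U_\theta\ge\frac3{2r_1^3}\Big[t_2\frac{s_1-s_2}{s_2}+t_3\frac{s_1-s_3}{s_3}\Big]\ge\frac{3Q}{2r_1^3s_3},
\qquad Q=2t_2(s_1-s_2)+t_3(s_1-s_3).
\]
The function $Q$ is a quadratic polynomial. Expanding it, we find
\begin{align*}
\text{case I:}\quad&Q\ge0.5XY-0.07X^2-0.035Y^2-0.021X-0.078Y,\\
\text{case II:}\quad&Q\ge0.54XY-0.21X^2-0.05X .
\end{align*}
In case I, $Q/(XY)\ge0.5-0.212-0.039-0.234>0$. In case II, $Q/(XY)\ge0.54-0.382-0.091>0$.

\end{document}
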